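\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A short proof of Gunderson's minimum degree theorem]{A short proof of Gunderson's minimum degree theorem for bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{60K35, 05C35}
\keywords{Bootstrap percolation, minimum degree, percolating sets, forts}

\begin{document}

\begin{abstract}
In $r$-neighbour bootstrap percolation, an infection spreads to each vertex that has $r$ infected neighbours. Gunderson proved that, for $r \geq 3$ and $n$ large, every graph on $n$ vertices with minimum degree at least $\lfloor n/2 \rfloor + \max\{1, r-3\}$ contains $r$ vertices that infect the whole graph. A short, self-contained proof is given, valid for all $r \geq 3$ and $n \geq 3^r$. The structural analysis of closed sets in the original proof is replaced by one partition of the vertices and one application of the pigeonhole principle.
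\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Bootstrap percolation, which goes back to Chalupa, Leath, and Reich~\cite{CLR79}, describes an infection that spreads through a graph by a threshold rule. Fix a graph $G$ with vertex set $V$ and an integer $r \geq 2$. Starting from a set $S_0 = S \subseteq V$ of infected vertices, let $S_{t+1}$ consist of $S_t$ and all vertices with at least $r$ neighbours in $S_t$. The union of the sets $S_t$ is the \emph{closure} $\langle S \rangle_r$. The set $S$ \emph{infects} every subset of its closure, and it \emph{percolates} if it infects $V$.

Write $m(G,r)$ for the least size of a percolating set. Fewer than $r$ vertices infect nothing new, so $m(G,r) \geq r$ whenever $|V| \geq r$. This note concerns the minimum degree $\delta(G)$ needed to force equality in a graph on $n$ vertices.

Freund, Poloczek, and Reichman~\cite{FPR18} proved that $\delta(G) \geq \lceil (r-1)n/r \rceil$ is enough. For $r=2$, conditions on degree sums were obtained in the same paper and by Dairyko, Ferrara, Lidick\'{y}, Martin, Pfender, and Uzzell~\cite{DFLMPU20}. Gunderson~\cite{kG20} found the exact minimum degree threshold for every $r \geq 3$ and large $n$. Her result is proved here in the following form.

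\begin{theorem}\label{thm:main}
Let $r \geq 3$ and $n \geq 3^r$. Every graph $G$ on $n$ vertices with
\[
\delta(G) \geq \lfloor n/2 \rfloor + \max\{1, r-3\}
\]
has $m(G,r) = r$.
\end{theorem}

This contains both Theorem~1 of~\cite{kG20}, where $r \geq 4$ and $n$ is sufficiently large, and Theorem~2 of~\cite{kG20}, where $r=3$ and $n \geq 30$. For $r \geq 5$ and large $n$, a second proof is provided by the work of Wesolek~\cite{aW19}. She showed, as part of a more general result, that it suffices for any two non-adjacent vertices to have degree sum at least $n+2r-7$.

Both earlier proofs use a complete bipartite subgraph to infect about half of the graph, and then study the sparse cut at which the infection stops. In~\cite{kG20}, each possible size of the infected side has its own proposition, four for $r \geq 4$ and two for $r=3$. The hardest of these determines the graph almost completely.

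The present proof starts in the same way, but runs the process twice, obtaining two disjoint, nearly complete subgraphs that cover all but three vertices at most. Each leftover vertex is assigned to the subgraph in which it has more neighbours. The two sides of the resulting partition have symmetric roles, so one may always infect the larger side first. It then suffices to place one or two of the initial vertices on the smaller side, and these are found from a single edge or by the pigeonhole principle.

Several ingredients are taken from~\cite{kG20} and are proved again below: the two counts in Lemma~\ref{lem:two-forts}, the first of which is the argument of K\H{o}v\'{a}ri, S\'{o}s, and Tur\'{a}n~\cite{KST54}, and the spread of infection in a nearly complete graph in Lemma~\ref{lem:spread}(b). The initial sets in Section~\ref{sec:proof} have the same shape as those Gunderson uses when the infection stops at $\lfloor n/2 \rfloor -1$ or $\lfloor n/2 \rfloor$ vertices. The point here is that, with the right partition, no others are needed.

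For the rest of the note, $r \geq 3$ and $n \geq 3^r$, and
\[
h = \lfloor n/2 \rfloor, \qquad k = \max\{1, r-3\}.
\]
Then $n \leq 2h+1$ and $h \geq (3^r-1)/2$, which gives
\begin{equation}\label{eq:h}
h \geq 5r-2 \geq \max\{4r+1,\ 2r+7\}, \qquad\text{and}\qquad h \geq 2r+21 \ \text{ if } r \geq 4.
\end{equation}
The neighbourhood of a vertex $v$ is $N(v)$, and $\deg_A(v) = |N(v) \cap A|$. For disjoint sets $A$ and $B$, the number of edges between them is $e(A,B)$.

Section~\ref{sec:construction}, which is not used later, recalls why the degree bound is sharp. Section~\ref{sec:forts} contains two lemmas, and Theorem~\ref{thm:main} is deduced from them in Section~\ref{sec:proof}. Two questions are raised in Section~\ref{sec:open}.

\section{Graphs just below the degree bound}\label{sec:construction}

The following examples are explicit instances of Gunderson's construction~\cite{kG20}. The verification is a shortened form of an argument of Wesolek~\cite{aW19}.

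\begin{proposition}\label{prop:sharp}
Some graph $G$ on $n$ vertices has $\delta(G) = h+k-1$ and $m(G,r) > r$.
\end{proposition}

\begin{proof}
Let $q = \lceil n/2 \rceil$ and take disjoint cliques $U$ and $W$, each labelled by $\mathbb{Z}_q$. Join $x \in U$ to $x + 2^i \in W$ for $0 \leq i < k$, and delete one vertex if $n$ is odd. The minimum degree is $h+k-1$, and each vertex has at most $k$ neighbours in the opposite clique. Since $q > 2^k$, the sums $2^i+2^j$ with $0 \leq i \leq j < k$ are distinct modulo $q$. Hence two vertices of one clique have at most one common neighbour in the other.

Suppose that a set $S$ of size $r$ percolates. Infect the other vertices one at a time, and call them \emph{new}. The first new vertex of a clique needs at least $r-k$ members of $S$ in that clique. For $r=3$ this gives $|S| \geq 4$, so $r \geq 4$ and each clique contains at least three members of $S$.

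Say that $U$ is the first clique to receive two new vertices, $u_1$ and then $u_2$, and set $\ell = |S \cap W| \geq 3$. At their times of infection, $u_1$ and $u_2$ have at least $\ell$ and $\ell-1$ infected neighbours in $W$, respectively. The union of these two sets of neighbours has size at least $2\ell-2$ and at most $\ell+1$. So $\ell = 3$, and the union contains the first new vertex $w$ of $W$. Thus $w$ is infected before one of its neighbours in $U$, at a time when it has at most $3 + (k-1) = r-1$ infected neighbours. This is a contradiction.
\end{proof}

\section{Sets that resist infection}\label{sec:forts}

From now on, $G$ is a graph on $n$ vertices with $\delta(G) \geq h+k$. Thus $\delta(G) \geq h+1$ and $\delta(G) \geq h+r-3$.

A \emph{fort} is a non-empty set $F \subseteq V$ in which every vertex has at most $r-1$ neighbours outside $F$. The term is taken from Balogh, Peres, and Pete~\cite{BPP06}, although connectivity is not required here. If $S$ does not percolate, then $V \setminus \langle S \rangle_r$ is a fort. Set
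\[
f = h+k-r+2 =
\begin{cases}
h & \text{if } r=3,\\
h-1 & \text{if } r \geq 4.
\end{cases}
\]
Each vertex of a fort has at least $f-1 \geq h-2$ neighbours in that fort. Therefore \emph{every fort has at least $f$ vertices, and any set that leaves fewer than $f$ vertices uninfected percolates.}

The first lemma shows that a small fort is easily infected from within.

\begin{lemma}\label{lem:spread}
Let $F$ be a fort with $|F| \leq h+2$.
\begin{enumerate}[(a)]
\item Each vertex of $F$ is non-adjacent to at most three other vertices of $F$.
\item Any $r$ vertices of $F$ infect $F$.
\item Let $P \subseteq V$ be a set of $p \in \{1,2\}$ vertices with at least $r+3p$ common neighbours in $F$. Then there is a set $R$ of $r-p$ of these common neighbours such that $P \cup R$ infects $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $(|F|-1)-(h-2) \leq 3$.

If $r$ vertices of $F$ are infected, then by (a), at most $3r$ vertices of $F$ are uninfected after one step. Each of these has at least $(h-2)-(3r-1) \geq r$ infected neighbours, by~\eqref{eq:h}. This proves (b).

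For (c), let $M$ be the set of common neighbours of $P$ in $F$, and choose $Q \subseteq M$ with $|Q| = p$. By (a), at least $|M| - 4p \geq r-p$ vertices of $M \setminus Q$ are adjacent to all of $Q$. Let $R$ consist of $r-p$ of them. Each vertex of $Q$ is adjacent to all $r$ vertices of $P \cup R$, and $Q \cup R$ infects $F$ by (b).
\end{proof}

\begin{lemma}\label{lem:two-forts}
If no set of $r$ vertices percolates, then $G$ has two disjoint forts.
\end{lemma}

\begin{proof}
Every vertex $v$ has $\deg(v)-(r-2) \geq h-1 \geq (n-3)/2 \geq 4n/9$, as $n \geq 27$. So the average number of common neighbours of a set of $r-1$ vertices is
\[
\binom{n}{r-1}^{-1} \sum_{v \in V} \binom{\deg(v)}{r-1} \geq n \left(\frac{4}{9}\right)^{r-1} \geq 3\left(\frac{4}{3}\right)^{r-1} \geq r.
\]
Hence $G$ contains a copy of $K_{r,r-1}$, and the side $S$ of size $r$ infects the other side. Thus $c = |\langle S \rangle_r| \geq 2r-1$, and by assumption $Y = V \setminus \langle S \rangle_r$ is a fort.

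Counting the edges between $\langle S \rangle_r$ and $Y$ from each end shows that $c(h+r-2-c) \leq (r-1)(n-c)$, and so
\[
c(h+2r-3-c) - (r-1)(2h+1) \leq 0.
\]
The left side is concave in $c$. At both $c = 2r-1$ and $c = h-2$ it equals $h-5r+3$, which is positive by~\eqref{eq:h}. It follows that $c \geq h-1$, and hence $|Y| \leq h+2$.

Now infect any $r$ vertices of $Y$ instead. They infect $Y$ by Lemma~\ref{lem:spread}(b), but they do not percolate. The vertices left uninfected form a fort disjoint from $Y$.
\end{proof}

\section{Graphs with two disjoint forts}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that no set of $r$ vertices percolates, and let $X$ and $Y$ be the disjoint forts given by Lemma~\ref{lem:two-forts}. Each has at least $h-1$ vertices. So each has at most $h+2$ vertices, and at most three vertices lie in neither. Such a leftover vertex has at least $(h+1)-2$ neighbours in $X \cup Y$. Assign it to one of the two forts in which it has at least $(h-1)/2$ neighbours.

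This gives a partition $V = A \cup B$ with $X \subseteq A$ and $Y \subseteq B$. By symmetry, assume that $|A| \leq |B|$, so that $|A| \leq h$. Using $\delta(G) \geq h+1$ and~\eqref{eq:h},
\begin{align}
\deg_B(a) &\geq 2 && \text{for all } a \in A, \label{eq:A}\\
\deg_Y(b) &\geq (h-1)/2 \geq r+3 && \text{for all } b \in B. \label{eq:B}
\end{align}
By~\eqref{eq:B}, any set that infects $Y$ also infects $B$.

\medskip
\noindent\emph{Case 1: $|A| \leq f$.}
By~\eqref{eq:A}, there is an edge $ab$ with $a \in A$ and $b \in B$. By~\eqref{eq:B} and Lemma~\ref{lem:spread}(c), there is a set $R \subseteq Y$ of $r-1$ neighbours of $b$ such that $\{b\} \cup R$ infects $Y$. The $r$ vertices of $\{a\} \cup R$ infect $b$, and hence $Y$ and $B$. At most $|A|-1 < f$ vertices remain, so this set percolates, a contradiction.

\medskip
\noindent\emph{Case 2: $|A| > f$.}
Here $r \geq 4$, $f = h-1$, $|A| = h$, and $|B| \leq h+1$. By~\eqref{eq:A}, $e(A,B) \geq 2h > |B|$, so some $b \in B$ has at least two neighbours in $A$. If $b \notin Y$ and $b$ has a non-neighbour $y \in Y$, then $\deg_B(y) \leq h-1$, so $y$ also has at least two neighbours in $A$ and can be used in place of $b$. Thus we may assume that $b \in Y$ or $Y \subseteq N(b)$. In either event $|Y \setminus N(b)| \leq 4$, by Lemma~\ref{lem:spread}(a).

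Let $D = N(b) \cap A$. By~\eqref{eq:A}, each vertex of $D$ has a neighbour in $B \setminus \{b\}$, so
\[
e\big(D \cup \{b\},\, B \setminus \{b\}\big) \geq |D| + \deg_B(b) = \deg(b) \geq h+1 > |B \setminus \{b\}|.
\]
By the pigeonhole principle, some $b' \in B \setminus \{b\}$ has at least two neighbours in $D \cup \{b\}$. As $|D| \geq 2$, there are distinct $a, a' \in D$ such that $b'$ is adjacent to at least two of $a$, $a'$, and $b$.

By~\eqref{eq:B} and~\eqref{eq:h}, the vertices $b$ and $b'$ have at least $(h-1)/2 - 4 \geq r+6$ common neighbours in $Y$. Lemma~\ref{lem:spread}(c) gives a set $R$ of $r-2$ of them such that $\{b,b'\} \cup R$ infects $Y$. The $r$ vertices of $\{a,a'\} \cup R$ infect $b$, then $b'$, and hence $Y$ and $B$. At most $|A|-2 < f$ vertices remain, so this set percolates. This contradiction completes the proof.
\end{proof}

\section{Open problems}\label{sec:open}

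The bound $3^r$ was chosen to keep the arithmetic simple. Its full strength is used in the proof of Theorem~\ref{thm:main} only to find a copy of $K_{r,r-1}$. The rest of that proof needs just~\eqref{eq:h}, which holds for $n \geq 10r+18$. It would be interesting to know the least $n_0(r)$ such that the conclusion of Theorem~\ref{thm:main} holds for all $n \geq n_0(r)$.

One may also ask whether Wesolek's degree sum theorem~\cite{aW19} has an equally short proof. Under a condition on degree sums, a fort can be much smaller than $n/2$, so the argument above does not apply as it stands.

\begin{thebibliography}{9}

\bibitem{BPP06}
J.~Balogh, Y.~Peres, and G.~Pete, \emph{Bootstrap percolation on infinite trees and non-amenable groups}, Combin. Probab. Comput. \textbf{15} (2006), 715--730.

\bibitem{CLR79}
J.~Chalupa, P.~L.~Leath, and G.~R.~Reich, \emph{Bootstrap percolation on a Bethe lattice}, J. Phys. C \textbf{12} (1979), L31--L35.

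\bibitem{DFLMPU20}
M.~Dairyko, M.~Ferrara, B.~Lidick\'{y}, R.~R.~Martin, F.~Pfender, and A.~J.~Uzzell, \emph{Ore and Chv\'{a}tal-type degree conditions for bootstrap percolation from small sets}, J. Graph Theory \textbf{94} (2020), 252--266.

\bibitem{FPR18}
D.~Freund, M.~Poloczek, and D.~Reichman, \emph{Contagious sets in dense graphs}, European J. Combin. \textbf{68} (2018), 66--78.

\bibitem{kG20}
K.~Gunderson, \emph{Minimum degree conditions for small percolating sets in bootstrap percolation}, Electron. J. Combin. \textbf{27}(2) (2020), Paper 2.37; arXiv:1703.10741.

\bibitem{KST54}
T.~K\H{o}v\'{a}ri, V.~T.~S\'{o}s, and P.~Tur\'{a}n, \emph{On a problem of K.~Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem{aW19}
A.~Wesolek, \emph{Bootstrap percolation in Ore-type graphs}, preprint (2019), arXiv:1909.04649.

\end{thebibliography}

\end{document}
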